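# The Iwahori Gaiotto equivalence for locally compact objects, and the spherical Gaiotto conjecture at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travkin and Yang constructed a functor from the twisted Iwahori Gaiotto category to the category $\mathcal O$ of a mixed quantum supergroup. They showed that it is an equivalence on the subcategory generated by the standard objects. That subcategory does not contain the pullback of the unit object. We remove the restriction. For $\mathrm{GL}(M|N)$ with $M<N$, $\mathrm{SOSp}(2k|2l)$ and $\mathrm F(4)$, the functor identifies all locally compact objects with the bounded complexes having finitely generated cohomology. A version with factorization modules holds for every twisting. We deduce the spherical Gaiotto conjecture, as an equivalence of derived categories, at roots of unity of order prime to $6$.

## 1. Background and motivation

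Gaiotto's conjectures describe the representations of a quantum supergroup by twisted $D$-modules on an affine Grassmannian. For a reductive group, the corresponding statement is the fundamental local equivalence, see [GL, CDR]. We consider the homogeneous cotangent type cases studied in [TY]: the supergroup $G_s$ is $\mathrm{GL}(M|N)$ with $M<N$, $\mathrm{SOSp}(2k|2l)$, or $\mathrm F(4)$.

The geometric data are the Langlands dual group $G$ of the even part, a spherical subgroup $H$, an additive character $\psi$ of its loop group, and a twisting $\kappa$. The twisting determines the quantum parameter $q$. Put

$$\mathcal C=D_\kappa^{H(\mathbf F),\psi}(\mathrm{Fl}_G),\qquad \mathcal C_{\rm Gr}=D_\kappa^{H(\mathbf F),\psi}(\mathrm{Gr}_G).$$

An object is *locally compact* if it is supported on finitely many relevant orbits and has bounded finite-dimensional $!$-stalks. We mark these subcategories by the superscript $\rm lc$.

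### 1.1. The Gaiotto conjecture

**1.1.1. Spherical case.** The conjecture identifies $\mathcal C^{\rm lc}_{\rm Gr}$ with the bounded derived category of finite-dimensional modules over the Lusztig quantum supergroup [TY, Conjecture 1.1.3, Remark 10.7.1]. For generic $q$, it was proved in type A and for $\mathrm F(4)$ in [BFT, TY1, FTY].

At roots of unity, Popkovich [Po] matched the irreducible objects in type A with those of the supergroup in positive characteristic. Travkin and Yang proved a geometric Steinberg theorem and derived a conditional identity in Grothendieck groups. The Lusztig quantum supergroup itself has since been constructed by Angiono and Vay [AV] and by Finkelberg, Travkin, Wan and Yang [FTWY]. To our knowledge, the equivalence was open at roots of unity.

**1.1.2. Iwahori case.** Conjecture 1.1.6 of [TY] identifies $\mathcal C$, up to renormalization, with the category $\mathcal O_q^{\rm mxd}(\mathfrak g_s)$. The mixed quantum group was introduced in [G], and the purely even case is the theorem of [Yan].

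The main theorem of [TY] constructs a functor $F=F^{\rm Lus}_{\rm Fl}$ from $\mathcal C$ to a category $\mathcal O$ of factorization modules. It shows that $F$ is an equivalence on the subcategory $\mathcal C^\Delta$ generated by certain standard objects $\Delta_\lambda$. Under Condition $(*)$ of [TY, §8.4], one has $\mathcal O\simeq\mathcal O_q^{\rm mxd}(\mathfrak g_s)$. Remark 8.7.2 there expects that all of $\mathcal C^{\rm lc}$ embeds in this category. A different subcategory, generated by the unit object under the Hecke action, is described in the untwisted case in [LPY].

### 1.2. What is proved in this paper

**1.2.1. Equivalence of categories.** Call an object of $\mathcal O$ *coherent* if it is bounded below and can be approximated by compact objects to any cohomological depth (Definition 4.1.1).

**Theorem 1.2.1.** *For every twisting, $F$ induces an equivalence*

$$\mathcal C^{\rm lc}\ \simeq\ \mathcal O^{\rm coh}.$$

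*If $q$ satisfies Condition $(*)$, the right-hand side consists of the bounded objects of $\mathcal O_q^{\rm mxd}(\mathfrak g_s)$ with finitely generated cohomology.*

Passing to ind-completions gives the Iwahori Gaiotto conjecture, with the renormalization specified on both sides. Some renormalization is necessary. In the presence of odd roots, $\mathcal C^\Delta$ misses the pullback of the unit object, and $F$ kills nonzero objects of $\mathcal C$ (Proposition 4.3.1).

**1.2.2. The spherical equivalence.** Let $q_{\mathbb Z}$ be the integral invariant quadratic form on the weight lattice, normalized as in [TY, §§8.2, 8.8]. Let $p:\mathrm{Fl}_G\to\mathrm{Gr}_G$ be the projection.

**Theorem 1.2.2.** *Let $q=\xi^{q_{\mathbb Z}}$, where $\xi$ is a root of unity of order $\ell>1$ prime to $6$. Let $\mathcal A$ be the category of finite-dimensional weight modules over the Lusztig quantum supergroup. There is a $t$-exact equivalence*

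$$\mathcal C_{\rm Gr}^{\rm lc}\ \simeq\ D^b(\mathcal A).$$

*It sends $\mathrm{IC}^\lambda$ to the irreducible module of highest weight $\lambda$, up to the parity shift $\Pi^{d(\lambda)}$. On the hearts, its composition with restriction to the mixed quantum supergroup is $F\circ p^!$.*

We do not compare braided monoidal structures. We also do not treat $\mathrm{GL}(N|N)$, the non-cotangent types, or the spherical equivalence at orders divisible by $2$ or $3$.

**1.2.3. The method.** Convolution with dominant Wakimoto sheaves moves a sheaf along rays in the building. A ray ending in the open Borel orbit contributes standard objects. For any other ray, the contribution either vanishes or moves to cohomological degree $-\infty$ at a linear rate. The rate is positive because $\operatorname{Lie}H$ is isotropic for an invariant form. This inequality plays the role of strong temperedness in [SV]. A compactness argument familiar from motivic integration [DL] then produces finite filtrations.

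Theorem 1.2.1 embeds the spherical heart in $\mathcal O$, and $\mathcal A$ embeds there too. We identify their irreducible objects by socles and composition factors. A bound on Ext groups between projective modules gives the derived equivalence.

### 1.3. Notations

We follow the conventions of [TY] in the $D$-module setting over $\mathbb C$. Put $\mathbf F=\mathbb C((t))$ and $\mathbf O=\mathbb C[[t]]$, and use $t$ to trivialize the twists by the canonical bundle. Coefficients are super vector spaces, $\Pi$ is the parity shift, and families of generators include their parity shifts.

We write $\Lambda$ for the coweight lattice of $G$ and put $r=\dim G/B$. For commensurable subspaces, $[\mathfrak a:\mathfrak a']$ is the relative dimension. The results of [TY] and [FTWY] that we use are recalled in §§2, 5.1 and 6.2.

## 2. Twisted Iwahori Gaiotto category

### 2.1. The spherical subgroup

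We have $G=G_1\times G_2$ and $H=G_1\ltimes H_u$. Here $H_u$ is the unipotent radical of a lower parabolic subgroup of $G_2$ with Levi subgroup $L$. The group $G_1$ is embedded diagonally, through a map $\iota:G_1\to L$. Up to central factors, this map is

$$\mathrm{GL}_M\subset \mathrm{GL}_{M+1},\qquad \mathrm{SO}_M\subset \mathrm{SO}_{M+1},\qquad\text{or}\qquad \mathrm{PGL}_2\subset\mathrm{PGL}_2\times\mathrm{PGL}_2 .$$

The embedding is chosen so that $HB$ is open in $G$ and $H\cap B=1$ [TY, §3.1, Lemma 6.2.1]. In particular $\dim H=r$.

We have $\psi=\operatorname{Res}\circ\,\psi^0$ for a homomorphism $\psi^0:H\to\mathbb G_a$. It is nonzero on the negative root subgroup of every simple root of $G_2$ outside $L$ [TY, proof of Proposition 9.2.1].

Let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$, and let $I$ be the Iwahori subgroup attached to $B$. Dominance refers to $B^-$. Put $\deg\lambda=\langle2\check\rho,\lambda\rangle$ and $d=\deg+\delta$, as in [TY, §4.2]. The linear function $\delta$ vanishes on coroots and on coweights of $G_2$. We also regard it as a locally constant function on $\mathrm{Fl}_G$.

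### 2.2. The perverse $t$-structure and standard objects

There are countably many $H(\mathbf F)$-orbits in $\mathrm{Fl}_G$, and they are locally closed. The perverse $t$-structure and Verdier duality on $\mathcal C^{\rm lc}$ come from the global model [TY, §5].

Let $\mathsf O_x$ be the orbit of $x$, and let $\mathfrak i_x$ be the Iwahori subalgebra at $x$. Define

$$\dim\mathsf O_x=[\,t\mathfrak h(\mathbf O):\mathfrak h(\mathbf F)\cap\mathfrak i_x\,]+\delta(x).\tag{2.1}$$

By Riemann–Roch, this is the dimension of the corresponding global stratum minus the shift $d_{\rm Fl}$ of [TY, Theorem 5.2.1]. Thus a perverse local system on $\mathsf O$ has $!$-stalk in degree $\dim\mathsf O$. The category $\mathcal C^{{\rm lc},\le0}$ is generated under extensions by nonnegative shifts of the $!$-extensions of such local systems.

An orbit is *dominant* if it passes through $t^\lambda$ with $\lambda$ dominant. It then has dimension $d(\lambda)$, its category of equivariant sheaves is that of a point, and $\Delta_\lambda$ is the $!$-extension of its perverse generator [TY, §6.2].

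Let $J_\lambda$ be the twisted Wakimoto sheaves. For dominant $\nu$, the sheaf $J_\nu$ is the $!$-extension from $It^\nu I/I$, and $J_{-\nu}$ is the $*$-extension from $It^{-\nu}I/I$. We write $\star$ for the normalized action, which includes the shift $[-\delta]$. The functors $-\star J_\lambda$ are equivalences, and $\Delta_\mu\star J_\lambda\simeq\Delta_{\mu+\lambda}$.

These functors may change the right torus monodromy. Everything in this subsection holds with any of these monodromies, which we treat as part of the twisting. Let $\mathrm{Av}_!$ be the left adjoint, defined on holonomic objects, to forgetting $(H(\mathbf F),\psi)$-equivariance.

**Lemma 2.2.1.**

1. *For dominant $\nu$, the functor $-\star J_{-\nu}$ is right $t$-exact on locally compact objects. In particular, $\Delta_\lambda\in\mathcal C^{\le0}$ for every $\lambda$.*
2. *Let $Z$ be a smooth locally closed subvariety of an orbit $\mathsf O$. Let $\mathcal K$ be a twisted local system on $Z$ with $!$-stalks in degree $0$, extended by zero. Then $\mathrm{Av}_!\mathcal K$ is compact, is $!$-extended from $\mathsf O$, and lies in degrees $\le-\dim\mathsf O$.*

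*Proof.* On the global model, the functor in (1) is a normalized smooth pullback followed by an affine $*$-pushforward. The last assertion of (1) follows by writing $\Delta_\lambda=\Delta_{\lambda+\nu}\star J_{-\nu}$ with $\lambda+\nu$ dominant.

For (2), we have $\mathrm{RHom}(\mathrm{Av}_!\mathcal K,\mathcal G)=\mathrm{RHom}(\mathcal K,i_Z^!\mathcal G)$. This commutes with colimits in $\mathcal G$. It vanishes if the $!$-restriction of $\mathcal G$ to $\mathsf O$ vanishes, and it lies in degrees $\ge\dim\mathsf O$ if $\mathcal G\in\mathcal C^{\ge0}$. ∎

### 2.3. The functor and its amplitude

The category $\mathcal O$ consists of factorization modules over $\Omega_q^{\rm Lus}$. It and its $t$-structure are generated by compact standard objects $\Delta^{\rm fact}_\lambda$, which lie in the heart. We use three results of [TY].

**(T1)** The functor $F$ is continuous, sends $\Delta_\lambda$ to $\Pi^{d(\lambda)}\Delta_\lambda^{\rm fact}$, and induces an isomorphism

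$$\mathrm{RHom}(\Delta_\lambda,\mathcal G)\simeq\mathrm{RHom}(F\Delta_\lambda,F\mathcal G)$$

for every $\mathcal G\in\mathcal C$ (Theorem 7.0.8 and its proof). Under $(*)$ there is a $t$-exact equivalence $\mathcal O\simeq\mathcal O_q^{\rm mxd}(\mathfrak g_s)$ taking standard objects to Verma modules (Theorems 8.7.3 and 9.3.1).

**(T2)** On locally compact objects, Verdier duality exchanges $F$ with a functor $F^{\rm DK}$ to modules over another perverse factorization algebra. Up to parity, the $!$-stalk of $F^{\rm DK}\mathcal G$ at $\mu$ is $H(\mathsf S^\mu_{\rm Fl},\mathcal G|^!)[d(\mu)]$, where $\mathsf S^\mu$ is the $U(\mathbf F)$-orbit of $t^\mu$ (§4.2, Corollary 7.0.7, Proposition 9.2.1).

**(T3)** The $H(\mathbf F)$-orbits in $\mathrm{Gr}_G$ are the orbits $\mathsf O^\lambda_{\rm Gr}$ of $t^\lambda$ with $\lambda$ dominant for $G_1\times L$. If $\lambda$ is dominant for $G$, then $\dim(\mathsf O^\lambda_{\rm Gr}\cap\mathsf S^\mu_{\rm Gr})\le\frac12d(\lambda-\mu)$ (Lemma 9.1.1, Corollary 9.1.5).

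**Proposition 2.3.1.** *We have $F(\mathcal C^{\ge0})\subset\mathcal O^{\ge0}$ and $F(\mathcal C^{{\rm lc},\le0})\subset\mathcal O^{\le3r}$.*

*Proof.* The first inclusion follows from (T1) and Lemma 2.2.1(1).

For the second, let $\mathcal G$ be the $*$-extension of a perverse local system on an orbit $\mathsf O$. By (T2), it suffices to show that the $!$-stalks of $F^{\rm DK}\mathcal G$ lie in degrees $\ge-3r$. The stalk at $\mu$ lies in degrees at least

$$\dim\mathsf O-d(\mu)-2\dim(\mathsf O\cap\mathsf S^\mu_{\rm Fl}).\tag{2.2}$$

Suppose that $\mathsf O$ lies over $\mathsf O_{\rm Gr}^\lambda$. Left translation by a coweight $\zeta$ of the center of $L$ permutes the orbits of both kinds. It adds $\zeta$ to $\lambda$ and $\mu$, and adds $d(\zeta)$ to (2.1). So it preserves (2.2), and we may assume that $\lambda$ is dominant.

The fibers of $p$ have dimension $r$. Hence $\dim\mathsf O\ge d(\lambda)-r$, and by (T3) the intersection in (2.2) has dimension at most $\frac12d(\lambda-\mu)+r$. Thus (2.2) is at least $-3r$. ∎

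## 3. Approximation by standard objects

Let $\mathcal E_n\subset\mathcal C^{\rm lc}$ be the smallest class that is closed under extensions and contains $\mathcal C^{{\rm lc},\le-n}$ and all shifts of all $\Delta_\lambda$. In this section we prove the following theorem.

**Theorem 3.0.1.** *For every $n$, we have $\mathcal E_n=\mathcal C^{\rm lc}$.*

### 3.1. Orbits on the finite flag variety

**Lemma 3.1.1.** *There is a non-degenerate invariant symmetric form on $\mathfrak g$ for which $\mathfrak h$ is isotropic.*

*Proof.* Take the trace form on $\mathfrak g_2$, and minus its pullback along $\iota$ on $\mathfrak g_1$. The diagonal $\mathfrak g_1$ is isotropic. The nilradical $\mathfrak h_u$ is orthogonal to its parabolic subalgebra. ∎

For a simple root $\check\alpha$ of $G$, let $P_\alpha\supset B$ be the minimal parabolic subgroup. The group $H\cap P_\alpha$ is one-dimensional.

**Lemma 3.1.2.** *Either $(H\cap P_\alpha)^\circ$ is a torus, or $\psi^0$ is nonzero on it.*

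*Proof.* If $\check\alpha$ is a root of $G_2$ outside $L$, this group is the negative root subgroup, and §2.1 applies.

Otherwise $\check\alpha$ is a root of $G'=G_1\times L$. Put $P'=P_\alpha\cap G'$. The group $G_1$ has an open free orbit on the flag variety of $G'$. Hence $G_1\cap P'$ is one-dimensional and has the same identity component as $H\cap P_\alpha$.

Suppose that this component is unipotent. Then every character of $P'$ has a positive multiple that is trivial on $G_1\cap P'$. This multiple is the weight of a rational $P'$-eigenfunction on $X=G_1\backslash G'$. Since $X\simeq L$ has finite Picard group, a power of this function is a quotient of two regular $P'$-eigenfunctions. Therefore the highest weights in $\mathbb C[X]$ lying on the wall of $\check\alpha$ span that wall.

This contradicts the branching laws, which force a second independent equality on every wall. In the classical cases they are the interlacing inequalities. For instance, $a_i\ge b_i\ge a_{i+1}$ with $a_i=a_{i+1}$ gives $b_i=a_i$, and $a_k\ge|b_k|$ with $a_k=0$ gives $b_k=0$. The other walls are treated in the same way. For $\mathrm F(4)$ they are the triangle inequalities on $a,b,c$, and $a=0$ gives $b=c$. ∎

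The next argument uses the standard analysis of minimal parabolic subgroups, as in [Kn].

**Proposition 3.1.3.** *If $z\notin HB$, then either $d\psi^0$ is nonzero on $\mathfrak h\cap\mathrm{Ad}_z\mathfrak u$, or $\mathfrak h\cap\mathrm{Ad}_z\mathfrak b\ne\mathfrak h\cap\mathrm{Ad}_z\mathfrak u$.*

*Proof.* Put $S_z=H\cap zBz^{-1}$. Its dimension equals the codimension of $HzB$. A counterexample is a point $z$ for which $S_z^\circ$ is a nontrivial unipotent group killed by $\psi^0$. Choose one with $\dim S_z$ minimal.

Since $HzB$ is not open, there is a simple root with $\dim HzP_\alpha=\dim HzB+1$. The group $S=H\cap zP_\alpha z^{-1}$ contains $S_z$ and has the same dimension, so $S^\circ=S_z^\circ$.

Choose $z'$ in the open $S$-orbit on $zP_\alpha/B\simeq\mathbb P^1$. Then $S_{z'}\subset S$ has dimension $\dim S-1$. By minimality $S_{z'}$ is finite, so $z'\in HB$. Thus $S$ is $H$-conjugate to $H\cap P_\alpha$, contrary to Lemma 3.1.2. ∎

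### 3.2. The dimension estimate along a ray

Fix a strictly dominant coweight $\nu$ and a point $y=gI\in\mathrm{Fl}_G$. Put $\Gamma=U^-(\mathbf F)\cap I$ and

$$Y_k=gIt^{k\nu}I/I\ \simeq\ \Gamma/t^{k\nu}\Gamma t^{-k\nu}.$$

These are affine spaces, with projections $\pi:Y_{k+1}\to Y_k$ whose inverse limit is $\Gamma$. For $x\in Y_k$, define

$$c(x)=\dim Y_k-\dim_x(\mathsf O_x\cap Y_k),\qquad e(x)=2c(x)+\dim\mathsf O_x-\dim\mathsf O_y-d(k\nu).$$

Call $x$ *good* if $\mathsf O_x$ is dominant, or $\mathsf O_x$ is irrelevant, or $e(x)\ge1$. A countable constructible cover of a complex variety has a finite subcover, so $Y_k$ meets finitely many orbits. Hence the good points form a constructible subset.

**Proposition 3.2.1.** *For every $u\in\Gamma$, the point $x_k=gut^{k\nu}I\in Y_k$ is good for all large $k$.*

*Proof.* Put $g'=gu$, $\mathfrak h'=\mathrm{Ad}_{g'}^{-1}\mathfrak h(\mathbf F)$ and $\mathfrak i_k=\mathrm{Ad}_{t^{k\nu}}\operatorname{Lie}I$. Proposition 3.1.3 also holds over $\overline{\mathbf F}$, since there are finitely many double cosets, all defined over $\mathbb C$. So one of the following three cases occurs.

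*Case 1: $g'\in(HB)(\mathbf F)$.* Write $g'=ht^\mu b$ with $h\in H(\mathbf F)$ and $b\in T(\mathbf O)U(\mathbf F)$. For large $k$ we have $t^{-k\nu}bt^{k\nu}\in I$. Then $x_k=ht^{\mu+k\nu}I$ lies in a dominant orbit.

*Case 2: $d\psi^0\circ\mathrm{Ad}_{g'}$ is nonzero on $\mathfrak h'\cap\mathfrak u(\mathbf F)$.* Multiplying by an element of $\mathbf F$, we find a vector $X$ in this space on which it has nonzero residue. For large $k$ we have $X\in\mathfrak i_k$. Then $\mathrm{Ad}_{g'}X$ generates a subgroup $\mathbb G_a$ of the stabilizer of $x_k$ on which $\psi$ is nonzero. The twisting is tame, hence trivial on $\mathbb G_a$, so the orbit is irrelevant.

*Case 3: $\mathfrak h'\cap\mathfrak b(\mathbf F)\ne\mathfrak h'\cap\mathfrak u(\mathbf F)$.* We show that $e(x_k)\to\infty$.

The tangent space to the reduced variety $\mathsf O_x\cap Y_k$ at $x$ lies in $T_xY_k\cap\mathfrak h(\mathbf F)x$. Indeed, locally over $\mathrm{Fl}_{G_1}$, the orbit is the product of the base with an increasing union of orbits of algebraic groups, and we are in characteristic zero. Together with (2.1), this gives

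$$c(x_k)\ge[\mathfrak h'+\mathfrak i_0+\mathfrak i_k:\mathfrak h'+\mathfrak i_k],\qquad
\dim\mathsf O_{x_k}-\dim\mathsf O_y=[\mathfrak h'\cap\mathfrak i_0:\mathfrak h'\cap\mathfrak i_k]+k\delta(\nu).$$

Grade $\mathfrak g=\bigoplus\mathfrak g^{(j)}$ so that $t^\nu$ acts on $\mathfrak g^{(j)}$ by $t^{-j}$. Then $\mathfrak b=\mathfrak g^{(\ge0)}$ and $\mathfrak u=\mathfrak g^{(>0)}$. Let $g_j=\dim\mathfrak g^{(j)}$. Let $h_j$ be the $\mathbf F$-dimension of the $j$-th graded piece of $\mathfrak h'$ for the filtration $\mathfrak g^{(\ge j)}(\mathbf F)$. Our assumption is that $h_0>0$.

Choose an $\mathbf F$-basis of $\mathfrak g(\mathbf F)$ adapted both to this filtration and to $\mathfrak h'$. Let $\mathfrak l_k$ be the lattice spanned by the vectors $t^{-kj}v$, where $v$ is a basis vector of filtration degree $j$. The change of basis is block triangular. Hence

$$t^C\mathfrak l_k\subset\mathfrak i_k\subset t^{-C}\mathfrak l_k$$

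for a constant $C$ independent of $k$. Replacing $\mathfrak i_0,\mathfrak i_k$ by $\mathfrak l_0,\mathfrak l_k$ therefore changes the two indices above by a bounded amount. Up to $O(1)$, they equal

$$k\sum_{j>0}j(g_j-h_{-j})\qquad\text{and}\qquad k\sum_{j>0}j(h_{-j}-h_j).$$

Since $\deg\nu=\sum_{j>0}jg_j$, we obtain

$$e(x_k)\ \ge\ k\sum_{j>0}j\,(g_j-h_j-h_{-j})-O(1).$$

By Lemma 3.1.1, the associated graded of $\mathfrak h'$ is isotropic. So each $g_j-h_j-h_{-j}$ is nonnegative. Since $\dim\mathfrak h=\dim\mathfrak u$, their sum over $j>0$ equals $h_0$. Thus $e(x_k)\ge kh_0-O(1)$. ∎

### 3.3. Proof of Theorem 3.0.1

It suffices to prove $\mathcal C^{{\rm lc},\le0}\subset\mathcal E_1$. Shifting then gives $\mathcal C^{{\rm lc},\le-n}\subset\mathcal E_{n+1}$. Hence all the $\mathcal E_n$ coincide, and their union is $\mathcal C^{\rm lc}$.

Let $\mathcal L$ be an irreducible perverse local system on $\mathsf O_y$, and let $j$ be the embedding of this orbit. Put

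$$\mathcal Q=\mathrm{Av}_!(\delta_y)[-\dim\mathsf O_y].$$

A nonzero vector in the stalk of $\mathcal L$ gives a map $\mathcal Q\to j_!\mathcal L$. On the orbit it is surjective on $H^0$, so its cone lies in $\mathcal C^{{\rm lc},\le-1}$. It is therefore enough to prove $\mathcal Q\in\mathcal E_1$.

The sheaf $\delta_y\star J_{k\nu}$ is the $!$-extension of the twisted dualizing sheaf $\omega_{Y_k}[-d(k\nu)]$. For a locally closed subvariety $i:Z\to Y_k$, put

$$\mathcal Q(Z)=\mathrm{Av}_!\bigl(i_!i^*\omega_{Y_k}\bigr)[-d(k\nu)-\dim\mathsf O_y]\star J_{-k\nu}\ \in\ \mathcal C .$$

Then $\mathcal Q(Y_0)=\mathcal Q$, and a stratification of $Z$ gives a finite filtration of $\mathcal Q(Z)$. Moreover

$$\mathcal Q(Z)\simeq\mathcal Q(\pi^{-1}Z).\tag{3.1}$$

Indeed, convolution identifies the twisted product of $Y_k$ and $It^\nu I/I$ with $Y_{k+1}$, and $\mathrm{Av}_!$ commutes with the invertible functor $-\star J_\nu$.

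Suppose that $Z$ is smooth and connected, lies in one orbit $\mathsf O$, and consists of good points. We claim that $\mathcal Q(Z)\in\mathcal E_1$. We use Lemma 2.2.1 in each case.

- If $\mathsf O$ is irrelevant, then $\mathcal Q(Z)=0$.
- If $\mathsf O$ is the dominant orbit through $t^\lambda$, then $\mathcal Q(Z)$ is a finite sum of shifts of $\Delta_{\lambda-k\nu}$.
- Otherwise, let $c$ be the codimension of $Z$ in $Y_k$. Then $i^*\omega_{Y_k}=\omega_Z[2c]$, and $c\ge c(x)$ for $x\in Z$. Hence $\mathcal Q(Z)$ lies in degrees $\le-e(x)\le-1$.

Let $N_k\subset Y_k$ be the constructible set of points none of whose images in $Y_0,\dots,Y_k$ is good. By (3.1) and induction on $k$, the object $\mathcal Q$ is an iterated extension of objects of $\mathcal E_1$ and objects $\mathcal Q(Z)$ with $Z\subset N_k$.

A decreasing sequence of nonempty constructible subsets of a complex variety has nonempty intersection. Consequently, an inverse sequence of nonempty constructible sets has nonempty limit. By Proposition 3.2.1, $\varprojlim N_k$ is empty. So some $N_k$ is empty, and $\mathcal Q\in\mathcal E_1$. ∎

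## 4. Equivalence with factorization modules

### 4.1. Coherent objects

**Definition 4.1.1.** Let $\mathcal O_n$ be the class of objects $M\in\mathcal O$ admitting a map $P\to M$ with $P$ compact and with cone in $\mathcal O^{\le-n}$. An object is *coherent* if it is bounded below and belongs to every $\mathcal O_n$.

This notion of approximation is standard, cf. [Nee]. Since the $t$-structure is compactly generated, every object of $\mathcal O^{\le a}$ is a filtered colimit of compact objects of $\mathcal O^{\le a}$.

**Lemma 4.1.2.** *Each $\mathcal O_n$ is closed under extensions. Under $(*)$, an object is coherent if and only if it is bounded with finitely generated cohomology.*

*Proof.* Consider a triangle $M_1\to M\to M_2$, and approximations $P_i\to M_i$ with cones $C_i\in\mathcal O^{\le-n}$. The composite $P_2\to M_1[1]\to C_1[1]$ factors through $Q[1]$ for a compact $Q\in\mathcal O^{\le-n}$ mapping to $C_1$.

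Replace $P_1$ by $M_1\times_{C_1}Q$. This is compact, and the new cone is still in $\mathcal O^{\le-n}$. Now $P_2\to M_1[1]$ lifts to $P_1[1]$. The resulting extension of $P_2$ by $P_1$ approximates $M$.

Under $(*)$, the negative De Concini–Kac half is Noetherian. Indeed, its PBW filtration has as associated graded a quotient of a quantum polynomial ring, see [A]. So compact objects, and hence coherent objects, are bounded with finitely generated cohomology.

Conversely, let $M\in\mathcal O^{\le a}$ have finitely generated cohomology. Some compact object of $\mathcal O^{\le a}$ maps to $M$ surjectively on $H^a$. Pass to the cone and repeat. ∎

### 4.2. Proof of Theorem 1.2.1

*Full faithfulness.* Fix $\mathcal G\in\mathcal C^{{\rm lc},\ge0}$, and let $T(\mathcal F)$ be the fiber of

$$\mathrm{RHom}(\mathcal F,\mathcal G)\longrightarrow\mathrm{RHom}(F\mathcal F,F\mathcal G).$$

By (T1), $T(\Delta_\lambda)=0$. For $\mathcal F\in\mathcal C^{{\rm lc},\le-n}$, Proposition 2.3.1 shows that $T(\mathcal F)$ lies in degrees $\ge n-3r$. The same bound then holds on $\mathcal E_n$. By Theorem 3.0.1 it holds for every locally compact $\mathcal F$ and every $n$. Thus $T(\mathcal F)=0$.

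*The image is coherent.* By Proposition 2.3.1 and Lemma 4.1.2, $F(\mathcal E_n)\subset\mathcal O_{n-3r}$, and $F$ preserves boundedness below. Apply Theorem 3.0.1.

*Essential surjectivity.* Let $M\in\mathcal O^{\ge0}$ be coherent. Choose an approximation $P\to M$ with cone $C\in\mathcal O^{\le-3r-2}$. By (T1), $P=F\mathcal G$ for a compact $\mathcal G\in\mathcal C^\Delta$. Put $N=F(\tau^{\ge-3r}\mathcal G)$.

By Proposition 2.3.1, the fiber of $P\to N$ lies in $\mathcal O^{\le-1}$. Hence $P\to M$ factors through a map $N\to M$. Also $N\in\mathcal O^{\ge-3r}$, so $\mathrm{Hom}(C[-1],N)=0$. Hence $P\to N$ extends to a map $M\to N$.

The composite $M\to N\to M$ agrees with the identity on $P$. Since $\mathrm{Hom}(C,M)=0$, it is the identity. So $M$ is a retract of $N$. As $F$ is fully faithful on the idempotent complete category $\mathcal C^{\rm lc}$, the object $M$ is in its image. The last assertion of the theorem is Lemma 4.1.2. ∎

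### 4.3. The standard objects do not generate

**Proposition 4.3.1.** *Assume $(*)$, and suppose that $G_s$ has an odd root. Then $p^!\mathrm{IC}^0\notin\mathcal C^\Delta$, and $F$ is not conservative on $\mathcal C$.*

*Proof.* The unit orbit in $\mathrm{Gr}_G$ is minimal relevant [TY, Lemma 4.3.1]. So the average $\mathcal G$ of the delta sheaf at the base point is a nonzero finite extension of shifts of $\mathrm{IC}^0$. The object $p^!\mathcal G$ is compact.

If $p^!\mathrm{IC}^0$ belonged to $\mathcal C^\Delta$, so would $p^!\mathcal G$. Then $Fp^!\mathcal G$ would be compact, hence perfect over the negative half. It would also be perfect over $\mathbb C[f]/(f^2)$ for an odd simple generator $f$, since the negative half is free over this subalgebra.

But $Fp^!\mathrm{IC}^0$ is the trivial module [TY, Theorem 10.1.4]. So $Fp^!\mathcal G$ is nonzero and concentrated in weight zero. Over $\mathbb C[f]/(f^2)$ it is a sum of shifts of the trivial module, which is not perfect.

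Thus $\mathcal C^\Delta\ne\mathcal C$. Its right orthogonal is therefore nonzero, and $F$ kills it by (T1). ∎

## 5. Lusztig quantum supergroups

From now on, $q$ is as in Theorem 1.2.2. The nonzero values on roots of $q_{\mathbb Z}$ and of its polarization have no prime factors other than $2$ and $3$. The same holds for the discriminant. Hence $(*)$ holds, $q(\beta)$ has order $\ell$ for every even root $\beta$, and the metaplectic lattice is $\Lambda^\sharp=\ell\Lambda$. Let $b$ be the symmetric bilinear form attached to $q$.

### 5.1. Recollections

**5.1.1. The algebras.** Let $\dot{\mathbf U}$ be the modified Lusztig quantum supergroup of [FTWY] with weights in $\Lambda$, specialized at the root of unity corresponding to $q$. We use the following results from that paper.

**(U1)** The algebra $\dot{\mathbf U}$ is the specialization of a free Hopf form of the generic algebra. It has a triangular decomposition $\bigoplus_\mu\mathbf U^-1_\mu\mathbf U^+$ and divided power PBW bases. Lusztig isomorphisms identify the forms attached to different simple systems (Theorems A and B).

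**(U2)** The half $\mathbf U^+$ is the graded dual of the De Concini–Kac half $\mathbf U^-_{\rm DK}$ (Theorem C).

**(U3)** The small quantum supergroup is a normal Hopf subalgebra, and quantum Frobenius identifies the quotient with the enveloping algebra of the even part (Theorem D, Theorem 9.11, Corollary 9.15).

Let $\mathbf u=\mathbf u^-\mathbf u^0\mathbf u^+$ be the small quantum supergroup with $\mathbf u^0$ the functions on $\Lambda/\ell\Lambda$. Let $K$ be the even part of $G_s$, with weight lattice rescaled to $\ell\Lambda$. Write $T_K\subset B_K$ for its torus and positive Borel subgroup, and $\mathfrak n_K\subset\mathfrak k$ for the positive nilpotent subalgebra. By (U3), $\mathrm{Hom}_{\mathbf u}(X,Y)$ is a representation of $K$ for $X,Y\in\mathcal A$, and composition is $K$-equivariant. Here we take even homomorphisms.

The heart of $\mathcal O$ consists of weight modules over the double of $\mathbf U^+$ and $\mathbf U_{\rm DK}^-$ on which $\mathbf U^+$ acts locally nilpotently. The conventions of [TY] and [FTWY] differ by rescaling generators and by the choice of a bilinear form refining $q$; neither affects this category.

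The double maps onto the Hopf subalgebra $\dot{\mathbf B}=\bigoplus_\mu\mathbf u^-1_\mu\mathbf U^+$ of $\dot{\mathbf U}$. Let $\mathcal B\subset\mathcal O^\heartsuit$ be the full subcategory of finite-dimensional $\dot{\mathbf B}$-modules. For $X,Y\in\mathcal B$, the space $\mathrm{Hom}_{\mathbf u}(X,Y)$ is a representation of $B_K$.

The costandard object $\nabla_\lambda$ is the $\dot{\mathbf B}$-module coinduced from the character $\lambda$ of $\bigoplus_\mu\mathbf u^-1_\mu$. In particular, the irreducible objects $\mathrm{Irr}_\lambda$ of $\mathcal O^\heartsuit$ belong to $\mathcal B$.

**5.1.2. Odd reflections.** Let $\alpha$ be a simple coroot of $G$. Either $\alpha$ is a simple super root, or it is a sum $\alpha^++\alpha^-$ of two isotropic simple super roots [TY, §10.1]. In the second case, $\alpha$ becomes simple after the odd reflection in $\alpha^+$. Put

$$m_\alpha(\lambda)=\begin{cases}\langle\lambda,\check\alpha\rangle-1,&\text{if }\alpha=\alpha^++\alpha^-\text{ and }b(\lambda,\alpha^+)\ne1,\\ \langle\lambda,\check\alpha\rangle,&\text{otherwise.}\end{cases}$$

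Let $X$ be an irreducible module of highest weight $\lambda$ over $\dot{\mathbf U}$ or $\mathbf u$. The generator $f_{\alpha^+}$ kills its highest vector exactly when $b(\lambda,\alpha^+)=1$. Since $\langle\alpha^+,\check\alpha\rangle=1$, the highest weight $\lambda'$ of $X$ for the simple system containing $\alpha$ satisfies $\langle\lambda',\check\alpha\rangle=m_\alpha(\lambda)$.

We call $\bigoplus_{n\ge0}X_{\lambda'-n\alpha}$ the *$\alpha$-string* of $X$. It is irreducible over the quantum $\mathfrak{sl}_2$ attached to $\alpha$, because a singular vector in it is singular in $X$. The same statements hold over the generic algebra.

### 5.2. A projective generator

**Lemma 5.2.1.** *There is an object $P\in\mathcal A$ whose restriction to $\mathbf u$ is a projective generator.*

*Proof.* For strictly dominant $\lambda$, consider the irreducible module of highest weight $\lambda$ over the generic algebra. Its $\alpha$-strings are finite-dimensional. So each quantum $\mathfrak{sl}_2$ acts locally finitely, and the set of weights is Weyl group invariant. By the PBW theorem, this set lies in finitely many translates of the cone of negative even roots. Hence the module is finite-dimensional.

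In each degree, the generic Shapovalov determinant is a linear combination of characters of $\Lambda$ that remain distinct on $\ell\Lambda$. It is nonzero, since its extreme coefficient is the determinant of the pairing between the two halves. So every coset of $\ell\Lambda$ contains a strictly dominant $\lambda$ at which these determinants are nonzero in all the finitely many degrees of $\mathbf u^-$.

For such $\lambda$, specialize the lattice generated by the highest vector. We obtain $X_\lambda\in\mathcal A$ containing the baby Verma module $Z_\lambda$, which is free of rank one over $\mathbf u^-$. Symmetrically, some $X'\in\mathcal A$ contains a lowest weight baby Verma module $Z'$.

By the tensor identity, $Z_\lambda\otimes Z'$ is the projective $\mathbf u$-module induced from a character of $\mathbf u^0$. Every character occurs as $\lambda$ runs over the cosets. Projective $\mathbf u$-modules are injective. Therefore the sum $Y$ of the modules $X_\lambda\otimes X'$ and their parity shifts has a projective generator as a direct summand over $\mathbf u$.

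The connected group $K$ acts on $R=\mathrm{End}_{\mathbf u}(Y)$ and fixes the central idempotents of $R/\operatorname{rad}R$. One of these corresponds to the projective summands of $Y$. By complete reducibility, $R^K\to(R/\operatorname{rad}R)^K$ is surjective, and its kernel is nilpotent. So this idempotent lifts to an idempotent of $R^K=\mathrm{End}_{\mathcal A}(Y)$. Let $P$ be its image. ∎

Put $A=\mathrm{End}_{\mathbf u}(P)$. This is a finite-dimensional algebra with an action of $K$. The following description is a form of de-equivariantization, cf. [AG].

**Proposition 5.2.2.** *The functor $\mathrm{Hom}_{\mathbf u}(P,-)$ identifies $\mathcal A$, $\mathcal B$, and the category of finite-dimensional $\Lambda$-graded $\mathbf u$-modules with the categories of finite-dimensional right $A$-modules equivariant for $K$, $B_K$ and $T_K$, respectively. Consequently:*

1. *The restriction $\mathcal A\to\mathcal O^\heartsuit$ is fully faithful.*
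2. *The $\mathbf u$-projective objects of $\mathcal A$ are projective and injective. Every object of $\mathcal A$ is a quotient of one and embeds in one.*

*Proof.* The left adjoint is $N\mapsto N\otimes_AP$, where $N$ is pulled back along Frobenius. The unit and counit are isomorphisms, since after restriction to $\mathbf u$ they are those of the usual Morita equivalence.

Part (1) holds because $B_K$-invariants and $K$-invariants agree in a representation of $K$. In (2), projectivity follows from the exactness of $K$-invariants, and $N\otimes A\to N$ provides the surjections. The other assertions follow by taking duals. ∎

### 5.3. Irreducible modules

Let $E$ be a simple $A$-module. The group $K$ preserves the corresponding matrix factor of $A/\operatorname{rad}A$, and derivations of a matrix algebra are inner. So $E$ carries a unique traceless action of $\mathfrak k$ compatible with $A$. An equivariant $A$-module that is a multiple of $E$ is then the tensor product of $E$ with its multiplicity space.

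The simple objects of $\mathcal B$ are therefore the modules $E\otimes\mathbb C_\gamma$ with weights in $\ell\Lambda$. Those of $\mathcal A$ are the modules $E\otimes V^\gamma$ with $\gamma$ also dominant, where $V^\gamma$ is the irreducible $\mathfrak k$-module. If $\mathrm{Irr}_\lambda$ corresponds to $E\otimes\mathbb C_\gamma$ and $\gamma$ is dominant, we write $\mathrm{Irr}^{\rm Lus}_\lambda$ for $E\otimes V^\gamma$. It has highest weight $\lambda$.

Put $n_\alpha(\lambda)=\lfloor m_\alpha(\lambda)/\ell\rfloor$. When all these integers are nonnegative, let $V(\lambda)$ be the irreducible $\mathfrak k$-module with highest weight $(n_\alpha(\lambda))_\alpha$, regraded so that its highest weight is $0$.

**Proposition 5.3.1.**

1. *We have $\langle\gamma,\check\alpha\rangle=\ell n_\alpha(\lambda)$. Thus, up to parity, the simple objects of $\mathcal A$ are the $\mathrm{Irr}_\lambda^{\rm Lus}$ with all $m_\alpha(\lambda)\ge0$.*
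2. *For such $\lambda$, let $M\in\mathcal O^\heartsuit$ have finite length and socle $\mathrm{Irr}_\lambda$. Suppose that its composition factors are the $\mathrm{Irr}_{\lambda+\eta}$, with multiplicities $\dim V(\lambda)_\eta$. Then $M\simeq\mathrm{Irr}^{\rm Lus}_\lambda$.*

*Proof.* (1) Adding an element of $\ell\Lambda$ to $\lambda$ changes both sides equally. So we may assume that $\gamma$ is dominant. Write $m_\alpha(\lambda)=m_0+\ell n_\alpha$.

The module $\mathrm{Irr}_\lambda$ is irreducible over $\mathbf u$, so its $\alpha$-string has dimension $m_0+1$. By Lusztig's tensor product theorem for $\mathfrak{sl}_2$, the $\alpha$-string of $\mathrm{Irr}^{\rm Lus}_\lambda$ has dimension $(m_0+1)(n_\alpha+1)$.

As a graded $\mathbf u$-module, $\mathrm{Irr}^{\rm Lus}_\lambda$ is $\mathrm{Irr}_\lambda\otimes V^\gamma\otimes\mathbb C_{-\gamma}$. Positive even roots remain positive after an odd reflection. So the ratio of the two dimensions is the length $\langle\gamma,\check\alpha\rangle/\ell+1$ of the top $\alpha$-string of $V^\gamma$.

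(2) Since $\lambda$ is the highest weight of $M$, there is a map $M\to\nabla_\lambda$ that is nonzero in weight $\lambda$. It is injective on the socle, hence injective. Thus $M\in\mathcal B$.

The space $\mathrm{Ext}^1_A(E,E)$ is a finite-dimensional representation of $K$. Its zero weight space classifies graded self-extensions of the $\mathbf u$-module $\mathrm{Irr}_\lambda$. These split, by lifting a highest vector. A representation of $K$ with a weight in the root lattice also has the weight zero. Hence $\mathrm{Ext}^1_A(E,E)$ has no weights in the root lattice.

All weights of $V(\lambda)$ lie in the root lattice, so $M$ is semisimple over $\mathbf u$. Therefore $M$ corresponds to $E\otimes V'$, where $V'$ is a module over $\operatorname{Lie}B_K$ with simple socle and with the character of $V^\gamma$.

Its dual is generated over $U(\mathfrak n_K)$ by a vector of weight $-\gamma$. For weight reasons, this vector is killed by $e_\alpha^{n_\alpha+1}$ for every $\alpha$. So $(V')^*$ is a quotient of

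$$U(\mathfrak n_K)\Big/\sum_\alpha U(\mathfrak n_K)e_\alpha^{n_\alpha+1}\ \simeq\ (V^\gamma)^*.$$

The dimensions agree, and hence $V'\simeq V^\gamma$. ∎

### 5.4. A bound on extensions

**Proposition 5.4.1.** *If $X,Y\in\mathcal A$ are projective over $\mathbf u$, then $\mathrm{Ext}^i_{\mathcal O}(X,Y)=0$ for $i>2r$.*

*Proof.* The algebra $\mathbf U^-_{\rm DK}$ is free over a central polynomial algebra in $r$ variables, with quotient $\mathbf u^-$ [TY, Theorem 8.3.11, Proposition 8.4.3]. Since $X$ is free over $\mathbf u^-$, the Koszul complex shows that it has projective dimension at most $r$ over $\mathbf U^-_{\rm DK}$.

Resolve $X$ by modules induced from finite-dimensional graded $\mathbf U^+$-modules. These have finite Verma flags. The $r$-th syzygy is finitely generated and graded free over $\mathbf U^-_{\rm DK}$. It too has a finite Verma flag, by induction on a maximal weight. So $X$ has a resolution of length $r$ by such modules.

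On the other hand, $Y$ is free, and hence injective, over $\mathbf u^+$. The Hochschild–Serre spectral sequence gives

$$\mathrm{Ext}^i_{\mathcal O}(\mathrm{Verma}_\mu,Y)=\mathrm{Ext}^i_{\mathbf U^+}(\mathbb C_\mu,Y)=H^i(\mathfrak n_K,Y^{\mathbf u^+})_\mu .$$

This vanishes for $i>r$. ∎

## 6. The objects corresponding to irreducible representations

### 6.1. Wakimoto sheaves and Satake sheaves

This subsection applies to any reductive group with a twisting of finite order. Its lemmas are twisted versions of statements familiar from [AB, ABG]; we include proofs.

Let $\check G$ be the metaplectic dual group, and let $\mathcal S_V$ be the Satake sheaf of $V\in\operatorname{Rep}\check G$ [FL, GL]. All weights here lie in $\Lambda^\sharp$. We work with $I$-equivariant twisted sheaves on $\mathrm{Gr}_G$ and the ordinary convolution. Put $\mathcal W_\eta=p_!J_\eta$. For dominant $\eta$, this is the $!$-extension of $\omega[-\deg\eta]$ from the affine space $It^\eta$.

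**Lemma 6.1.1.**

1. *We have $\mathrm{Ext}^{<0}(\mathcal W_\eta,\mathcal W_{\eta'})=0$.*
2. *The object $\mathcal W_\eta\star\mathcal S_V$ is an iterated extension of the objects $\mathcal W_{\eta+\eta'}\otimes V_{\eta'}$.*
3. *For dominant $\gamma$, there is a map $g_\gamma:\mathcal W_\gamma\to\mathcal S_{V^\gamma}$ whose cone is an iterated extension of objects $\mathcal W_\eta$. It induces an isomorphism $\mathrm{Hom}_{\check G}(V^\gamma,V)\simeq\mathrm{Hom}(\mathcal W_\gamma,\mathcal S_V)$.*

*Proof.* Left convolution with a Wakimoto sheaf is an equivalence. So in (1) and (2) we may assume that $\eta$, and in (1) also $\eta'$, is very dominant. Then $\mathcal W_\eta[r]$ and $\mathcal W_{\eta'}[r]$ are perverse, which gives (1).

For (2), the support lies in $\Gamma t^\eta\cdot\operatorname{supp}\mathcal S_V$. Conjugation by $t^\eta$ moves any given bounded subset of $U^-(\mathbf F)$ into $\Gamma$. So this support meets the $U^-(\mathbf F)$-orbit of $t^{\eta+\eta'}$ only in $\Gamma t^{\eta+\eta'}=It^{\eta+\eta'}$.

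By the Künneth formula, the compactly supported cohomology of the restriction to this orbit is

$$H_c(It^\eta,\mathcal W_\eta)\otimes H_c\bigl(U^-(\mathbf F)t^{\eta'},\mathcal S_V\bigr)=V_{\eta'}[-\deg(\eta+\eta')].$$

The restriction is equivariant, so it agrees with that of $\mathcal W_{\eta+\eta'}\otimes V_{\eta'}$. The stratification by Iwahori orbits gives (2).

If $V=V^\gamma$, the orbit with $\eta'=\gamma$ is open in the support. Convolving back to $\eta=0$ gives the map $g_\gamma$, which is nonzero by (1). Finally, $\mathrm{Hom}(\mathcal W_\gamma,\mathcal S_V)$ is the $!$-stalk of $\mathcal S_V$ at $t^\gamma$ in the lowest possible degree $\deg\gamma$. This is the multiplicity space of $V^\gamma$ in $V$. ∎

**Lemma 6.1.2.** *If $\eta$ is not dominant, then $\mathrm{Hom}(\mathcal W_\eta,\mathcal S_V)=0$.*

*Proof.* For $f:\mathcal W_\eta\to\mathcal S_V$ and $f':\mathcal W_{\eta'}\to\mathcal S_{V'}$, define

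$$f\cdot f'=(f\star\mathcal S_{V'})\circ(J_\eta\star f'):\ \mathcal W_{\eta+\eta'}\longrightarrow\mathcal S_{V\otimes V'}.$$

This product is natural in $V,V'$ and associative up to nonzero scalars. By Lemma 6.1.1, the cone of $g_\gamma\star\mathcal S_{V'}$ is an iterated extension of objects $\mathcal W_\mu$. Part (1) of that lemma then shows that $g_\gamma\cdot f'\neq0$ whenever $f'\ne0$.

For dominant weights, identify these Hom spaces with spaces of highest weight vectors. The product $g_\gamma\cdot g_{\gamma'}$ is nonzero. So, by naturality, the product of two such vectors is a nonzero multiple of their tensor product.

Suppose that $f:\mathcal W_\eta\to\mathcal S_V$ is nonzero. Choose a dominant $\gamma$ with $\gamma+\eta$ dominant, and let $v_\gamma\in V^\gamma$ be a highest vector. The products $g_\gamma\cdot f$ and $f\cdot g_\gamma$ are highest weight vectors $a\in V^\gamma\otimes V$ and $a'\in V\otimes V^\gamma$, with $a\ne0$.

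By associativity, $a\otimes v_\gamma$ is a multiple of $v_\gamma\otimes a'$. Hence $a=v_\gamma\otimes v$ for a nonzero $v\in V_\eta$. Then $v$ is a highest weight vector, so $\eta$ is dominant. ∎

Let $\mathcal R_\eta$ be the $!$-average of $\mathcal W_\eta$ from $I$ to $G(\mathbf O)$. It is a bounded object of the spherical Hecke category. By adjunction and the two lemmas,

$$\mathcal R_\eta\text{ lies in degrees}\le0,\qquad H^0(\mathcal R_\eta)=\begin{cases}\mathcal S_{V^\eta},&\eta\text{ dominant},\\0,&\text{otherwise.}\end{cases}\tag{6.1}$$

### 6.2. Images of IC sheaves

We return to the normalized action. Put $F_{\rm Gr}=F\circ p^!$, and let $\mathcal P$ be the heart of $\mathcal C_{\rm Gr}^{\rm lc}$. In the notation of §5.1.2, the results of [TY] that we need read as follows.

**(S1)** Up to parity, the simple objects of $\mathcal P$ are the $\mathrm{IC}^\lambda$ with all $m_\alpha(\lambda)\ge0$ (Proposition 10.1.2). The functor $F_{\rm Gr}$ is $t$-exact (Theorem 9.2.5).

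**(S2)** The action of the Satake sheaves is $t$-exact. Such a $\lambda$ has the form $\lambda_0+\gamma$, with $\gamma\in\Lambda^\sharp$ dominant and $0\le m_\alpha(\lambda_0)<\ell$ for all $\alpha$. For $\eta\in\Lambda^\sharp$,

$$F(p^!\mathrm{IC}^{\lambda_0}\star J_\eta)\simeq\Pi^{d(\lambda_0+\eta)}\mathrm{Irr}_{\lambda_0+\eta},$$

and, if $\eta$ is dominant, $\mathrm{IC}^{\lambda_0}\star\mathcal S_{V^\eta}\simeq\mathrm{IC}^{\lambda_0+\eta}$ (Theorem 10.1.4 and §10.5).

In the orthosymplectic case, the decomposition of $\lambda$ may require enlarging $G$ to a group $\widetilde G$ with the same derived group. Then (S2) holds for $\widetilde G$ by [TY, §10.6]. This makes no difference below. We use only weights $\eta$ of $V^\gamma$, and for these the objects $p^!\mathrm{IC}^{\lambda_0}\star J_\eta$ live on $\mathrm{Fl}_G\subset\mathrm{Fl}_{\widetilde G}$.

**Theorem 6.2.1.** *For every simple object $\mathrm{IC}^\lambda$, we have $F_{\rm Gr}(\mathrm{IC}^\lambda)\simeq\Pi^{d(\lambda)}\mathrm{Irr}^{\rm Lus}_\lambda$.*

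*Proof.* Put $M=F_{\rm Gr}(\mathrm{IC}^\lambda)$ and $V=V^\gamma$. Note that $\langle\gamma,\check\alpha\rangle=\ell n_\alpha(\lambda)$, so $V$ agrees with $V(\lambda)$ up to a shift of grading. Also $d$ is even on coroots. All parity shifts below are therefore $\Pi^{d(\lambda)}$, and we omit them.

By Lemma 6.1.1(2), the functor $\mathcal G\mapsto p_!\mathcal G\star\mathcal S_{V^*}$ has a finite filtration by the functors $\mathcal G\mapsto p_!(\mathcal G\star J_{-\eta})\otimes V_\eta^*$. Passing to right adjoints, we see that

$$p^!\mathrm{IC}^\lambda=p^!(\mathrm{IC}^{\lambda_0}\star\mathcal S_V)$$

has a finite filtration by the objects $(p^!\mathrm{IC}^{\lambda_0}\star J_\eta)\otimes V_\eta$. So the composition factors of $M$ are the $\mathrm{Irr}_{\lambda_0+\eta}$, with multiplicities $\dim V_\eta$.

Next we compute the socle. By Theorem 1.2.1 and adjunction,

$$\mathrm{Hom}_{\mathcal O}(\mathrm{Irr}_{\lambda_0+\eta},M)=\mathrm{Hom}_{\mathcal C}(p^!\mathrm{IC}^{\lambda_0}\star J_\eta,\ p^!\mathrm{IC}^\lambda)=\mathrm{Hom}_{\mathcal C_{\rm Gr}}(\mathrm{IC}^{\lambda_0}\star\mathcal R_\eta,\ \mathrm{IC}^\lambda).$$

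By (6.1) and (S2), the last space vanishes for non-dominant $\eta$. For dominant $\eta$ it is $\mathrm{Hom}(\mathrm{IC}^{\lambda_0+\eta},\mathrm{IC}^\lambda)$. Thus the socle of $M$ is $\mathrm{Irr}_\lambda$. Now apply Proposition 5.3.1(2). ∎

## 7. The spherical conjecture

### 7.1. Proof of Theorem 1.2.2

The flag bundle $p$ is pulled back from $\mathrm{pt}/B\to\mathrm{pt}/G$. The pushforward of the constant sheaf along the latter map is the constant complex $H^\bullet(G/B)$. By the projection formula and Theorem 1.2.1,

$$\mathrm{RHom}_{\mathcal O}(F_{\rm Gr}\mathcal F,F_{\rm Gr}\mathcal G)\ \simeq\ \mathrm{RHom}_{\mathcal C_{\rm Gr}}(\mathcal F,\mathcal G)\otimes H^\bullet(G/B)\tag{7.1}$$

for locally compact $\mathcal F,\mathcal G$. Since $H^1(G/B)=0$, the exact functor $F_{\rm Gr}:\mathcal P\to\mathcal O^\heartsuit$ is fully faithful, and its image is closed under extensions.

By Theorem 6.2.1 and Proposition 5.3.1(1), this image contains the restrictions of all simple objects of $\mathcal A$. It therefore contains the restrictions of all objects of $\mathcal A$. Using Proposition 5.2.2(1), we obtain an exact fully faithful functor $\Psi:\mathcal A\to\mathcal P$, which is bijective on simple objects. It extends to a $t$-exact functor $D^b(\mathcal A)\to\mathcal C^{\rm lc}_{\rm Gr}$.

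Let $X,Y\in\mathcal A$ be projective over $\mathbf u$. By (7.1), the space $\mathrm{Ext}^i_{\mathcal C_{\rm Gr}}(\Psi X,\Psi Y)$ is a direct summand of $\mathrm{Ext}_{\mathcal O}^{i+2r}(X,Y)$. It vanishes for $i>0$ by Proposition 5.4.1.

For arbitrary $X,Y\in\mathcal A$, choose a projective resolution $X_\bullet\to X$ and an injective resolution $Y\to Y^\bullet$ by $\mathbf u$-projective objects, using Proposition 5.2.2(2). Negative Ext groups between objects of $\mathcal P$ vanish. So any given Ext group can be computed from sufficiently long truncations of these resolutions. We obtain

$$\mathrm{Ext}^i_{\mathcal C_{\rm Gr}}(\Psi X,\Psi Y)=H^i\,\mathrm{Hom}_{\mathcal A}(X_\bullet,Y^\bullet)=\mathrm{Ext}^i_{\mathcal A}(X,Y).$$

Thus $D^b(\mathcal A)\to\mathcal C^{\rm lc}_{\rm Gr}$ is fully faithful. Its image contains all simple perverse objects, so it is an equivalence. Its inverse has the stated properties by construction. ∎

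### 7.2. Ext multiplicities

Theorem 6.2.1 and (T1) give the following isomorphism. The corresponding equality in the Grothendieck group was obtained conditionally in [TY, Remark 10.7.1].

**Corollary 7.2.1.** *For every $\nu\in\Lambda$ and every simple object $\mathrm{IC}^\lambda$,*

$$\mathrm{RHom}_{\mathcal C_{\rm Gr}}(p_!\Delta_\nu,\mathrm{IC}^\lambda)\simeq\Pi^{d(\nu)+d(\lambda)}\,\mathrm{RHom}_{\mathbf U^+}(\mathbb C_\nu,\mathrm{Irr}^{\rm Lus}_\lambda),$$

*where the right-hand side is computed in $\Lambda$-graded modules.*
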